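\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Pot}{\mathcal V}
\newcommand{\TT}{\mathsf T}

\title{Monotonicity of a renormalized period and symmetry breaking\\ for a quasilinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the positive periodic solutions of $(|w'|^{p-2}w')'+w^{q-1}-w^{p-1}=0$ with $1<p<q$. For $p>2$, Dolbeault, Garc\'ia-Huidobro and Man\'asevich proved that the minimal period increases with the energy. We show that it still increases after division by the increasing factor $(\|w'\|_p/\|w\|_p)^{p/2-1}$. More generally, this renormalized period is monotone if and only if an explicit cubic polynomial in $(p,q)$ is nonnegative, which is always the case if $p\ge14/9$ or $q\ge2$. In this range we obtain the exact threshold of symmetry breaking for an interpolation inequality in $\mathrm W^{1,p}(\Sone)$, and the number of positive solutions of its Euler--Lagrange equation. This answers a question of the same authors.
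\end{abstract}

\section{Introduction}\label{Sec:Intro}

This paper deals with the growth of the \emph{minimal period} along the family of positive periodic solutions of
\begin{equation}\label{ODE}
\big(\phi_p(w')\big)'+\phi_q(w)-\phi_p(w)=0\,,
\end{equation}
where $1<p<q$ and $\phi_p(s)=|s|^{p-2}s$. With $p'=p/(p-1)$, the conserved energy is
\[
E=\tfrac1{p'}\,|w'|^p+\Pot(w)\,,\quad\mbox{where}\quad\Pot(w)=\tfrac1q\,|w|^q-\tfrac1p\,|w|^p+E_*\,,\quad E_*=\tfrac1p-\tfrac1q\,.
\]
Each level $E\in(0,E_*)$ carries a positive periodic solution $w_E$, unique up to translations, whose minimal period is denoted by $T(E)$. Dolbeault, Garc\'ia-Huidobro and Man\'asevich proved in~\cite[Theorem~1.3]{DGM} that $T$ increases from $0$ to $+\infty$ if $2<p<q$. Our goal is a stronger monotonicity property, which is the one required by the variational problem behind~\eqref{ODE}. Let
\[
\kappa:=\frac12-\frac1p\,,\quad\rho(E):=\frac{\int_0^{T(E)}|w_E'|^p\,dx}{\int_0^{T(E)}w_E^p\,dx}\quad\mbox{and}\quad L(E):=\frac{T(E)}{\rho(E)^\kappa}\,.
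\]
We call $L$ the \emph{renormalized period}. The words increasing and decreasing are always meant in the strict sense. We begin with two properties which hold for all exponents.

\begin{theorem}\label{Thm:1} Let $1<p<q$. The functions $\rho$ and $E\mapsto T(E)\,\big(\log\frac{E_*}{E_*-E}\big)^{-\kappa}$ are increasing on $(0,E_*)$.\end{theorem}

The behaviour of $L$ is governed by the polynomial
\[
D(p,q):=(3\,p-2)\,q^2+(3\,p^2-7\,p+6)\,q+p\,(3\,p^2-5\,p-6)\,.
\]
It is increasing in $q>0$, with $D(p,p)=p^2\,(9\,p-14)$ and $D(p,2)=(p-1)\,(p+2)\,(3\,p-2)$. Hence, for $1<p<q$, we have $D>0$ as soon as $p\ge14/9$ or $q\ge2$. If $1<p<14/9$, the condition $D\ge0$ means $q\ge q_*(p)$, where $q_*(p)\in(p,2)$ is the positive root of $D(p,\cdot)$. We also need the constant
\[
\Lambda_p:=\frac2\pi\,\Big(1-\frac1p\Big)^{\frac2p}\Big(\frac32-\frac1p\Big)^{1-\frac2p}\,\frac{\Gamma\big(1-\frac1p\big)^2}{\Gamma\big(\frac32-\frac1p\big)^2}\,,\quad\mbox{and we set}\quad\lambda_*:=\frac{\Lambda_p}{q-p}\,.
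\]
Here is our main result.

\begin{theorem}\label{Thm:2} Let $1<p<q$. Then $\lim_{E\to0_+}L(E)=2\pi\sqrt{\lambda_*}$ and $\lim_{E\to(E_*)_-}L(E)=+\infty$. If $D(p,q)\ge0$, and in particular if $p\ge2$, then $L'>0$ on $(0,E_*)$. If $D(p,q)<0$, then $L'(E)<0$ for small $E>0$, and $L$ is not monotone.\end{theorem}

\noindent For $p>2$, the period $T=L\,\rho^\kappa$ is thus a product of two positive increasing functions, so that~\cite[Theorem~1.3]{DGM} is recovered. The exponent $\kappa$ is the best possible (see Appendix~\ref{App:Comparison}).

The reason for introducing $L$ is the minimization problem
\begin{equation}\label{Min}
\mu(\lambda):=\inf_{f\in\mathrm W^{1,p}(\Sone)\setminus\{0\}}\mathcal Q_\lambda[f]\,,\quad\mathcal Q_\lambda[f]:=\frac{\|f'\|_p^2+\lambda\,\|f\|_p^2}{\|f\|_q^2}\,,\quad\lambda>0\,.
\end{equation}
The norms are taken with respect to the uniform probability measure on $\Sone=\R/2\pi\mathbb Z$. Constant functions give $\mu(\lambda)\le\lambda$, and one speaks of \emph{symmetry breaking} if $\mu(\lambda)<\lambda$. A non-constant nonnegative minimizer solves
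\begin{equation}\label{EL}
-\,\|f'\|_p^{2-p}\,\big(\phi_p(f')\big)'+\lambda\,\|f\|_p^{2-p}\,f^{p-1}=\mathcal Q_\lambda[f]\,\|f\|_q^{2-q}\,f^{q-1}\,.
\end{equation}
Because of the nonlocal factors, the solutions of~\eqref{EL} correspond to level sets of $L$, rather than of $T$.

\begin{theorem}\label{Thm:3} Let $1<p<q$. The inequality
\begin{equation}\label{Interp}
\|f'\|_p^2\ge\frac{\Lambda_p}{q-p}\,\big(\|f\|_q^2-\|f\|_p^2\big)\quad\forall\,f\in\mathrm W^{1,p}(\Sone)
\end{equation}
holds if and only if $D(p,q)\ge0$. In that case its constant is optimal, and:
\begin{enumerate}
\item[(i)] If $\lambda\le\lambda_*$, then $\mu(\lambda)=\lambda$ and all minimizers of~\eqref{Min} are constant.
\item[(ii)] If $\lambda>\lambda_*$, then $\mu(\lambda)<\lambda$ and the minimizer is unique.
\item[(iii)] The number of non-constant nonnegative solutions of~\eqref{EL} is the number of integers $n\ge1$ such that $n^2\lambda_*<\lambda$.
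\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, functions are counted up to translations and multiplication by constants.\end{theorem}

If $p=2$, then $L=T$ and $\Lambda_2=1$, and Theorems~\ref{Thm:2} and~\ref{Thm:3} are known. The monotonicity is due to Miyamoto and Yagasaki~\cite{MY,Y}, with a simpler proof by Benguria, Depassier and Loss~\cite{BDL}, and the inequality goes back to Bakry and \'Emery~\cite{BE}. For $p>2$, the \emph{carr\'e du champ} method of~\cite{DGM20} gives~\eqref{Interp} with a smaller constant. That paper also contains the rescaling which leads to $L$, and a numerical computation of the branch of solutions for $(p,q)=(3,5)$. The value of the threshold is left open in~\cite[Section~5]{DGM20} and in~\cite[Appendix~A]{DGM}, and~\cite{DGM20} also asks what happens for $p<2$. Recently, Garc\'ia-Huidobro, Man\'asevich and Novoa~\cite{GMN} and Liu, Liu and Tian~\cite{LLT} proved that $T$ has exactly one critical point if $1<p<2$. The sign of $T'$ is therefore understood for all exponents. It does not determine the sign of $L'$: for $p\neq2$, the logarithmic derivatives of $T$ and $\rho^\kappa$ are both equivalent to $\kappa/E$ as $E\to0_+$.

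Most of these works on $T$ rest on pointwise conditions on the potential, such as Chicone's criterion~\cite{CH}. We rely instead on a convolution equation for $T$, which comes from an explicit Mellin transform. The idea of studying a period function through an integral transform made of Gamma functions is due to Rothe~\cite{Rothe}, for the Volterra--Lotka system. The passage from such a transform to a convolution equation is a standard tool for infinitely divisible distributions~\cite{SvH}, and was applied to ratios of Gamma functions by Karp and Prilepkina~\cite{KP}. What we add is the monotonicity of the kernels associated with~\eqref{ODE}, and the comparison arguments which convert it into the monotonicity of $L$.

The plan is the following. The convolution equation is derived in Section~\ref{Sec:Integral}. In Section~\ref{Sec:Further} we prove Theorem~\ref{Thm:1} and study $L$ at both ends of the energy interval. Section~\ref{Sec:Main} contains the proof of Theorem~\ref{Thm:2}. Theorem~\ref{Thm:3} is deduced from it in Appendix~\ref{App:Var}, and Appendix~\ref{App:Comparison} compares our statements with earlier ones.

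\section{An integral equation for the minimal period}\label{Sec:Integral}

From now on, $1<p<q$ and
\[
\nu:=\frac1{p'}=\kappa+\frac12\in(0,1)\,,\quad b:=\frac p{q-p}\,,\quad s:=\frac E{E_*}\in(0,1)\,,\quad\sigma:=-\log(1-s)\in(0,\infty)\,.
\]
We write $\TT(\sigma):=T(E)$. For functions on $(0,\infty)$, we set $(f*g)(\sigma)=\int_0^\sigma f(t)\,g(\sigma-t)\,dt$ and $\widehat f(z)=\int_0^\infty e^{-zt}f(t)\,dt$. The Euler Beta function is denoted by $\mathrm B$.

Let $w_*:=(q/p)^{1/(q-p)}$ and let $w_1(E)<1<w_2(E)$ be the roots of $\Pot=E$ in $(0,w_*)$. Conservation of the energy gives
\begin{equation}\label{Period}
T(E)=\frac2{(p')^{1/p}}\int_{w_1(E)}^{w_2(E)}\frac{dw}{\big(E-\Pot(w)\big)^{1/p}}\,.
\end{equation}
The map $w\mapsto\operatorname{sgn}(w-1)\sqrt{\Pot(w)/E_*}$ is a real analytic diffeomorphism from $(0,w_*)$ onto $(-1,1)$. Its inverse $\mathsf w$ satisfies $\mathsf w'(0)=\sqrt{2E_*/(q-p)}$. As in~\cite{CH,DGM}, the substitution $w=\mathsf w(\sqrt s\,x)$ yields
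\begin{equation}\label{DefJ}
T(E)=\frac{\tau_p\,E^\kappa}{\sqrt{q-p}}\,J(s)\,,\quad J(s):=\frac1{\mathrm B(\frac12,\nu)}\int_{-1}^1\frac{\mathsf w'(\sqrt s\,x)}{\mathsf w'(0)}\,\frac{dx}{(1-x^2)^{1/p}}\,,
\end{equation}
with $\tau_p:=2\sqrt2\,(p')^{-1/p}\,\mathrm B(\frac12,\nu)$. The integral is even in $\sqrt s$, so $J$ is real analytic on $[0,1)$. It is positive and $J(0)=1$. We record that
\begin{equation}\label{Lambda}
\Lambda_p=\Big(\frac{\tau_p}{2\pi}\Big)^2\,(1+\kappa)^{2\kappa}\,.
\end{equation}

\begin{lemma}\label{Lem:Laplace} There is a constant $C=C(p,q)>0$ such that, for all $z>0$,
\[
\widehat\TT(z)=C\,\Big(\frac{(1+b)^{1+b}}{b^b}\Big)^z\,\frac{\Gamma(z)\,\Gamma(b\,z)}{\Gamma\big((1+b)\,z+\nu\big)}\,.
\]
\end{lemma}
\begin{proof} Let $U(w):=w^p/p-w^q/q$ and $\delta:=E_*-E=E_*\,e^{-\sigma}$, so that $E-\Pot=U-\delta$. By~\eqref{Period} and Tonelli's theorem,
\[
\frac{(p')^{1/p}}2\,E_*^z\,\widehat\TT(z)=\int_0^{w_*}\!\!\int_0^{U(w)}\delta^{z-1}\,\big(U(w)-\delta\big)^{\nu-1}\,d\delta\,dw=\mathrm B(z,\nu)\int_0^{w_*}U^{z-1/p}\,dw\,.
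\]
With $\xi=\frac pq\,w^{q-p}$, we have $U=\frac1p\,w^p\,(1-\xi)$ and $w^p=(q\,\xi/p)^b$. The last integral is therefore equal to
\[
\frac{p^{1/p-z}}{q-p}\,\Big(\frac qp\Big)^{bz}\,\mathrm B(b\,z,z+\nu)\,.
\]
The factor $\Gamma(z+\nu)$ cancels in the product of the two Beta functions. We conclude using $p\,E_*=1/(1+b)$ and $q/p=(1+b)/b$.
\end{proof}

Let us define the kernel
\[
k(t):=\frac1{1-e^{-t}}+\frac1{1-e^{-t/b}}-\frac{e^{-\nu t/(1+b)}}{1-e^{-t/(1+b)}}\,.
\]
For any $x\in\R$, we have
\begin{equation}\label{Taylor}
\frac{e^{xr}}{1-e^{-r}}=\frac1r+x+\frac12+\frac{6\,x\,(x+1)+1}{12}\,r+O(r^2)\quad\mbox{as}\quad r\to0\,.
\end{equation}
The poles of the three terms of $k$ at $t=0$ cancel. Thus $k$ is smooth and bounded on $[0,\infty)$, with $k(0)=1+\kappa$.

\begin{proposition}\label{Prop:Volterra} We have $k'>0$ on $(0,\infty)$ and
\begin{equation}\label{Volterra}
\sigma\,\TT'(\sigma)=\kappa\,\TT(\sigma)+(k'*\TT)(\sigma)\quad\forall\,\sigma>0\,.
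\end{equation}
In particular, $\sigma\mapsto\sigma^{-\kappa}\,\TT(\sigma)$ is increasing.\end{proposition}
\begin{proof} Let $\psi=\Gamma'/\Gamma$. Recall that $\psi(x)-\log x\to0$ as $x\to+\infty$ and that $\psi'(x)=\int_0^\infty t\,e^{-xt}\,(1-e^{-t})^{-1}\,dt$. By Lemma~\ref{Lem:Laplace}, $(\log\widehat\TT)'(z)\to0$ as $z\to+\infty$, and
\[
(\log\widehat\TT)''(z)=\psi'(z)+b^2\,\psi'(b\,z)-(1+b)^2\,\psi'\big((1+b)\,z+\nu\big)=\int_0^\infty e^{-zt}\,t\,k(t)\,dt\,.
\]
An integration on $(z,\infty)$ gives
\begin{equation}\label{LogDer}
-\,(\log\widehat\TT)'=\widehat k\,.
\end{equation}
Hence the continuous functions $\sigma\,\TT$ and $k*\TT$ have the same Laplace transform, and they coincide. Since $(k*\TT)'=k(0)\,\TT+k'*\TT$, we obtain~\eqref{Volterra}.

The function $\Sigma(t):=\big(\frac{t/2}{\sinh(t/2)}\big)^2$ is decreasing on $(0,\infty)$. With $r=t/(1+b)$, a differentiation shows that
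\[
t^2\,k'(t)=(1+b)\,\Sigma(r)\,\big(\nu\,e^{(1-\nu)r}+(1-\nu)\,e^{-\nu r}\big)-\Sigma(t)-b\,\Sigma(t/b)\,.
\]
By convexity of the exponential, $\nu\,e^{(1-\nu)r}+(1-\nu)\,e^{-\nu r}\ge1$. Since $r<t$ and $r<t/b$, we get $k'(t)>0$. The last assertion follows from~\eqref{Volterra}.
\end{proof}

\section{Further properties of the two periods}\label{Sec:Further}

We now express $\rho$ and $L$ in terms of $T$ alone. Two more constants are needed:
\[
c:=1-E_*=\kappa+\frac12+\frac1q\quad\mbox{and}\quad\theta:=\frac c{1+\kappa}=1+\frac{2-q}{2\,q\,(1+\kappa)}\,.
\]

\subsection{The action}

Let $A(E)$, $P(E)$ and $Q(E)$ be the integrals of $|w_E'|^p$, $w_E^p$ and $w_E^q$ over one period, so that $\rho=A/P$. The \emph{action}
\[
A(E)=2\int_{w_1(E)}^{w_2(E)}\big(p'\,(E-\Pot(w))\big)^\nu\,dw
\]
is bounded and satisfies $A'=T$ and $A(0_+)=0$. Testing~\eqref{ODE} with $w_E$ gives $Q=A+P$. Integrating the energy over a period gives $\nu A+Q/q-P/p=(E-E_*)\,T$. Therefore
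\begin{equation}\label{PQ}
E_*\,P=c\,A+(E_*-E)\,T\quad\mbox{and}\quad E_*\,Q=A+(E_*-E)\,T\,.
\end{equation}
In the variable $\sigma$, we set
\[
a(\sigma):=\frac A{E_*}=\int_0^\sigma e^{-t}\,\TT(t)\,dt\quad\mbox{and}\quad y(\sigma):=\frac{a'(\sigma)}{a(\sigma)}=\frac{(E_*-E)\,T}A\,.
\]
The first identity in~\eqref{PQ} then reads
\begin{equation}\label{Rho}
\rho=\frac{E_*}{c+y}\,.
\end{equation}

\begin{lemma}\label{Lem:Prekopa} The function $y$ is decreasing on $(0,\infty)$, from $+\infty$ to $0$.\end{lemma}
\begin{proof} The substitution $w=e^x$ gives
\[
A=2\,(p')^\nu\int_\R\Big(\tfrac1p-\tfrac1q\,e^{(q-p)x}-E_*\,e^{-\sigma-px}\Big)_+^\nu\,e^{px}\,dx\,.
\]
The expression in parentheses is concave in $(x,\sigma)$, so the integrand is log-concave in $(x,\sigma)$. By Pr\'ekopa's theorem~\cite{Prekopa}, marginals of log-concave functions are log-concave. Hence $\log a$ is concave and $y$ is nonincreasing. By~\eqref{DefJ}, $y$ is real analytic and $y\sim(1+\kappa)/\sigma$ as $\sigma\to0_+$, so $y$ is decreasing. It tends to $0$ at infinity because $a$ is bounded.
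\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:1}] Combine~\eqref{Rho}, Lemma~\ref{Lem:Prekopa} and Proposition~\ref{Prop:Volterra}.\end{proof}

\subsection{A representation formula}

Proposition~\ref{Prop:Volterra} compares $T$ with $\sigma^\kappa$. We also need to compare it with $s^\kappa$. Let
\[
k_0(t):=\frac{1-e^{-(1+\kappa)t}}{1-e^{-t}}\quad\mbox{and}\quad\chi(t):=e^{\nu t}\,\frac{k(t)-k_0(t)}t\,.
\]
With $\beta:=b/(1+b)$, this means that
\begin{equation}\label{Chi}
t\,\chi(t)=\frac{e^{-t/2}}{1-e^{-t}}+\frac{e^{\nu t}}{1-e^{-t/b}}-\frac{e^{\nu\beta t}}{1-e^{-t/(1+b)}}\,.
\end{equation}
Since $k_0(0)=k(0)$, the function $\chi$ is smooth on $[0,\infty)$, and $|\chi(t)|\le C_0\,e^{\nu t}$ for some $C_0>0$. From~\eqref{Taylor} and $\nu\,b=(p-1)/(q-p)$, we get
\begin{equation}\label{Chi0}
\chi(0)=\frac{6\,\nu b\,(\nu b+1)+1}{12\,b\,(1+b)}-\frac1{24}=\frac{N(p,q)}{24\,p\,q}\,,
\end{equation}
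where
\[
N(p,q):=2\,p^2+7\,p\,q+2\,q^2-12\,(p+q)+12\,.
\]
The convolution powers of $\chi$ satisfy $|\chi^{*n}(t)|\le C_0^n\,e^{\nu t}\,t^{n-1}/(n-1)!$ and
\begin{equation}\label{Powers}
\big(\chi^{*(n+1)}\big)'=\chi(0)\,\chi^{*n}+\chi'*\chi^{*n}\quad\forall\,n\ge1\,.
\end{equation}
We can thus define two $C^1$ functions, on $[0,\infty)$ and $[0,1)$ respectively, by
\[
\Psi:=\sum_{n\ge1}\frac{\chi^{*n}}{n!}\quad\mbox{and}\quad M(x):=\frac{\Psi\big(-\log(1-x)\big)}{\sqrt{1-x}}\,.
\]

\begin{lemma}\label{Lem:Rep} For any $s\in[0,1)$, we have
\begin{equation}\label{Rep}
J(s)=1+s\int_0^1(1-\xi)^\kappa\,M(s\,\xi)\,d\xi\,.
\end{equation}
In particular, $j:=J'(0)=\chi(0)/(1+\kappa)$.\end{lemma}
\begin{proof} The Laplace transform of $(1-e^{-\sigma})^\kappa$ is $\mathrm B(z,1+\kappa)$, and
\[
-\,\frac d{dz}\log\mathrm B(z,1+\kappa)=\psi(z+1+\kappa)-\psi(z)=\widehat{k_0}(z)\,.
\]
We subtract this from~\eqref{LogDer} and integrate. For some $C_1>0$, we find
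\[
\frac{\widehat\TT(z)}{\mathrm B(z,1+\kappa)}=C_1\exp\big(\widehat\chi(z+\nu)\big)=C_1\,\big(1+\widehat\Psi(z+\nu)\big)\,,
\]
where the termwise integration is justified by the bound on $\chi^{*n}$. By uniqueness of the Laplace transform,
\[
\frac{\TT(\sigma)}{C_1}=s^\kappa+\int_0^\sigma\big(1-e^{t-\sigma}\big)^\kappa\,e^{-\nu t}\,\Psi(t)\,dt=s^\kappa+\int_0^s(s-x)^\kappa\,M(x)\,dx\,.
\]
In the last step we used $x=1-e^{-t}$, for which $1-e^{t-\sigma}=(s-x)/(1-x)$, and $\nu-\kappa-1=-1/2$. By~\eqref{DefJ}, the two sides of~\eqref{Rep} are proportional, and they agree at $s=0$.
\end{proof}

\subsection{Asymptotic results}

Let us define two positive functions, real analytic on $[0,1)$, by
\[
I(s):=(1+\kappa)\int_0^1\xi^\kappa\,J(s\,\xi)\,d\xi\quad\mbox{and}\quad S(s):=1-s+\theta\,s\,\frac{I(s)}{J(s)}\,.
\]
It follows from $A'=T$,~\eqref{DefJ} and~\eqref{PQ} that
\begin{equation}\label{Means}
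\frac AT=\frac E{1+\kappa}\,\frac IJ\quad\mbox{and}\quad\frac PT=S\,.
\end{equation}
Taking~\eqref{Lambda} into account, we obtain
\begin{equation}\label{L}
L=2\pi\sqrt{\lambda_*}\;J^{1+\kappa}\,I^{-\kappa}\,S^\kappa\,,\quad\ell(s):=\frac d{ds}\log L=(1+\kappa)\,\frac{J'}J-\kappa\,\frac{I'}I+\kappa\,\frac{S'}S\,.
\end{equation}

\begin{lemma}\label{Lem:Asymp} We have $L\to2\pi\sqrt{\lambda_*}$ as $E\to0_+$, $L\to+\infty$ as $E\to(E_*)_-$, and
\begin{equation}\label{Slope}
\ell(0)=\frac{2\,\chi(0)}{2+\kappa}+\kappa\,(\theta-1)=\frac{D(p,q)}{3\,q\,(3\,p-2)\,(5\,p-2)}\,.
\end{equation}
\end{lemma}
\begin{proof} At $s=0$, we have $J=I=S=1$, $J'=j$, $I'=\frac{1+\kappa}{2+\kappa}\,j$ and $S'=\theta-1$. This gives the first limit and the first expression of $\ell(0)$. By~\eqref{Chi0}, that expression is equal to
\[
\frac{N(p,q)}{6\,q\,(5\,p-2)}-\frac{(p-2)\,(q-2)}{2\,q\,(3\,p-2)}\,,
\]
and an expansion shows that $(3\,p-2)\,N-3\,(5\,p-2)\,(p-2)\,(q-2)=2\,D$.

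As $E\to(E_*)_-$, we have $\rho\to E_*/c$ by~\eqref{Rho} and Lemma~\ref{Lem:Prekopa}. Moreover $T\to+\infty$ by~\eqref{Period}, because $E-\Pot(w)\le w^p/p$ and $w_1(E)\to0$.
\end{proof}

\section{Proof of the main result}\label{Sec:Main}

\subsection{Strategy}

It remains to prove that $L'>0$ if $D\ge0$. We treat in turn the cases $p\ge2$, $p<2\le q$ and $q<2$. In the first one we work in the variable $\sigma$, and in the other two we estimate the three terms of $\ell$ in~\eqref{L}.

We shall use \emph{Chebyshev's inequality} several times. For a probability measure on an interval, it says that the mean of the product of two nondecreasing functions is at least the product of their means. The inequality is reversed if one of the two functions is nonincreasing instead.

\subsection{The case $p\ge2$}

\begin{lemma}\label{Lem:Case1} If $2\le p<q$, then $L'>0$ on $(0,E_*)$.\end{lemma}
\begin{proof} Here $\kappa\ge0$, and all derivatives are taken with respect to $\sigma$. Let $k_1(t):=e^{-t}\,k'(t)>0$ and
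\[
X:=\frac{k_1*a'}{a'}\,,\quad Y:=\frac{k_1*a}a\,,\quad u:=\frac1{a(\sigma)}\int_0^\sigma a(t)\,dt=\frac{\int_0^\sigma(\sigma-t)\,a'(t)\,dt}{\int_0^\sigma a'(t)\,dt}\,.
\]
By Lemma~\ref{Lem:Prekopa}, $a'(\sigma-t)/a'(\sigma)\ge a(\sigma-t)/a(\sigma)$ if $0<t<\sigma$. Hence
\begin{equation}\label{XY}
0<Y\le X\,.
\end{equation}

\noindent$\bullet$ \emph{An identity.} Since $a'=e^{-\sigma}\,\TT$, Equation~\eqref{Volterra} reads $\sigma\,(a''+a')=\kappa\,a'+k_1*a'$. Integrating from $0$, we find
\[
\sigma\,(a'+a)=(1+\kappa)\,a+\int_0^\sigma a(t)\,dt+k_1*a\,.
\]
With $g:=\TT'/\TT$, these two equations become
\begin{equation}\label{gy}
\sigma\,g=\kappa+X\quad\mbox{and}\quad\sigma\,(1+y)=1+\kappa+u+Y\,.
\end{equation}
By~\eqref{Rho}, $(\log L)'=g+\kappa\,y'/(c+y)$. Since $y'=y\,(g-1-y)$, we obtain
\begin{align}
\sigma\,(c+y)\,(\log L)'&=\sigma\,g\,\big(c+(1+\kappa)\,y\big)-\kappa\,y\,\sigma\,(1+y)\nonumber\\
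&=\kappa\,(c-y\,u)+(c+y)\,X+\kappa\,y\,(X-Y)\,.\label{Key}
\end{align}
An upper bound on $y\,u$ is all that is missing.

\smallskip\noindent$\bullet$ \emph{A model case.} Let $a_0(\sigma):=\int_0^\sigma t^\kappa\,e^{-t}\,dt$, and define $y_0$ and $u_0$ as $y$ and $u$, with $a_0$ in place of $a$. From $\sigma\,(a_0''+a_0')=\kappa\,a_0'$, we get as above
\begin{equation}\label{y0}
\sigma\,(1+y_0)=1+\kappa+u_0\,.
\end{equation}
In particular $y_0\ge(1+\kappa)/\sigma-1$, so that
\[
\frac{a_0''}{a_0'}=\frac\kappa\sigma-1\le\frac\kappa{1+\kappa}\,y_0\quad\mbox{and}\quad\Big(\frac{a_0^2}{a_0'}\Big)'=a_0\,\Big(2-\frac{a_0''}{a_0'\,y_0}\Big)\ge\frac{2+\kappa}{1+\kappa}\,a_0\,.
\]
Integrating the last inequality from $0$ to $\sigma$, we find
\[
y_0\,u_0\le\frac{1+\kappa}{2+\kappa}\le\frac12+\kappa<c\,.
\]

\noindent$\bullet$ \emph{Comparison.} By Proposition~\ref{Prop:Volterra}, $a'(t)/a_0'(t)=t^{-\kappa}\,\TT(t)$ is increasing. Chebyshev's inequality for the weight $a_0'$ on $(0,\sigma)$ gives $u\le u_0$, and clearly $u_0\le\sigma$. Subtracting~\eqref{y0} from the second equation in~\eqref{gy}, we get $y\le y_0+Y/\sigma$. As a consequence,
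\[
y\,u\le y_0\,u_0+Y<c+Y\,.
\]
We insert this bound in~\eqref{Key} and use~\eqref{XY} to conclude that
\[
\sigma\,(c+y)\,(\log L)'\ge c\,X-\kappa\,Y\ge\Big(\frac12+\frac1q\Big)\,X>0\,.\qedhere
\]
\end{proof}

\subsection{The case $p<2\le q$}

We first show that $J$ is increasing. For $q\ge2\,p$, this is a consequence of Chicone's condition, which holds in that range by~\cite[Lemma~4.2]{DGM} and~\cite[Lemma~4.2]{GMN}. We recall their computation for completeness.

\begin{lemma}\label{Lem:Chicone} If $p>1$ and $q\ge2\,p$, then $J'>0$ on $(0,1)$.\end{lemma}
\begin{proof} Let $m:=q/p\ge2$ and $W(x):=x^m-m\,x+m-1\ge0$. The function $F:=W/(W')^2$ extends analytically across $x=1$. With $z=x^{m-1}$, we have
\[
(W')^4\,F''=6\,W\,(W'')^2-2\,W\,W'\,W'''-3\,(W')^2\,W''=m^2\,(m-1)\,x^{m-3}\,G\,,
\]
where $G:=2\,\big((2\,m-1)\,z+m-2\big)\,W-3\,m\,x\,(z-1)^2$. We have $G(1)=G'(1)=0$ and
\[
G''=2\,(m-1)\,(m-2)\,(2\,m-1)\,x^{m-3}\,W\ge0\,.
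\]
Hence $G\ge0$ and $F$ is convex on $(0,\infty)$. Being bounded at infinity, $F$ is also nonincreasing.

The function $\mathsf x:=\mathsf w^p$ satisfies $\mathsf x'>0$ and $W(\mathsf x(\eta))=(m-1)\,\eta^2$, so that $(\mathsf x')^2=4\,(m-1)\,F(\mathsf x)$. Therefore $\mathsf x''=2\,(m-1)\,F'(\mathsf x)\le0$, $\mathsf x'''\ge0$, and
\[
p\,\mathsf x^{2+\nu}\,\mathsf w'''=\mathsf x^2\,\mathsf x'''-3\,\nu\,\mathsf x\,\mathsf x'\,\mathsf x''+\nu\,(1+\nu)\,(\mathsf x')^3>0\,.
\]
By~\eqref{DefJ}, $J'(s)$ has the sign of $\int_0^1\big(\mathsf w''(\sqrt s\,x)-\mathsf w''(-\sqrt s\,x)\big)\,x\,(1-x^2)^{-1/p}\,dx$, which is positive.
\end{proof}

For $q<2\,p$, Chicone's condition may fail (see~\cite{GMN}). The next lemma replaces it.

\begin{lemma}\label{Lem:Chi} If $1<p<q\le2\,p$, then $\chi$ is nondecreasing on $[0,\infty)$.\end{lemma}
\begin{proof} The assumption means that $b\ge1$. The function $h(r):=r/(1-e^{-r})$ satisfies $h(0)=1$, $h'(0)=1/2$ and, for $r>0$,
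\[
h''(r)=\frac{\frac r2\cosh\frac r2-\sinh\frac r2}{2\,\sinh^3\frac r2}>0\,,\quad h'''(r)=\frac{3\sinh r-r\cosh r-2\,r}{8\,\sinh^4\frac r2}<0\,.
\]
Indeed, the last numerator is $\sum_{n\ge2}(2-2\,n)\,r^{2n+1}/(2\,n+1)!$. Let us set
\[
\Theta(\alpha,t):=\frac1{t\,(1-e^{-t/\alpha})}=\frac\alpha{t^2}\,h\Big(\frac t\alpha\Big)\quad\mbox{and}\quad\omega(t):=\frac{e^{\nu t}-1}{1-e^{-t/b}}=b\,\frac{e^{\nu t}-1}t\,h\Big(\frac tb\Big)\,.
\]
We notice that $\partial_\alpha^2\Theta=\alpha^{-3}\,h''(t/\alpha)$ and $\frac{e^{-t/2}}{1-e^{-t}}=\frac1{1-e^{-t/2}}-\frac1{1-e^{-t}}$. Thus~\eqref{Chi} can be written as
\begin{align*}
\chi(t)&=\Theta(2,t)-\Theta(1,t)+\Theta(b,t)-\Theta(1+b,t)+\frac{\omega(t)-\omega(\beta\,t)}t\\
&=-\int_1^b\!\!\int_0^1h''\Big(\frac t{\alpha+\xi}\Big)\,\frac{d\xi\,d\alpha}{(\alpha+\xi)^3}+\int_\beta^1\omega'(\xi\,t)\,d\xi\,.
\end{align*}
The first term is nondecreasing in $t$ because $b\ge1$ and $h'''<0$. So is the second one, because $\omega$ is convex, as a product of positive, increasing, convex functions.
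\end{proof}

\begin{corollary}\label{Cor:J} Assume that $1<p<2$, $p<q\le2\,p$ and $\chi(0)>0$. Then $J>1$ and $J'\ge j+\frac14\,(J-1)>0$ on $(0,1)$.\end{corollary}
\begin{proof} By Lemma~\ref{Lem:Chi} and~\eqref{Powers}, each $\chi^{*n}$ is nonnegative and nondecreasing. The same holds for $\Psi$, and $\Psi(0)=\chi(0)$. Hence $M\ge\chi(0)>0$ and $M'\ge M/2$. By~\eqref{Rep}, we have $J>1$ and
\[
J'(s)=\int_0^1(1-\xi)^\kappa\,\big(M(s\,\xi)+s\,\xi\,M'(s\,\xi)\big)\,d\xi\ge j+\frac s2\int_0^1(1-\xi)^\kappa\,\xi\,M(s\,\xi)\,d\xi\,.
\]
The mean of $\xi$ for the weight $(1-\xi)^\kappa$ is $1/(2+\kappa)$, which is larger than $1/2$. By Chebyshev's inequality and~\eqref{Rep}, the last term is at least $(J-1)/4$.
\end{proof}

Next we estimate $S'$. Assume that $J'>0$ on $(0,1)$. Then $I'>0$ and $R:=I/J$ takes values in $(0,1]$. Since $s\,I'=(1+\kappa)\,(J-I)$, we have
\begin{equation}\label{Sprime}
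S'=\theta-1+\theta\,\kappa\,(1-R)-\theta\,s\,R\,\frac{J'}J\le\theta-1+\theta\,\kappa\,(1-R)\,.
\end{equation}

\begin{lemma}\label{Lem:Case2} If $1<p<2\le q$, then $L'>0$ on $(0,E_*)$.\end{lemma}
\begin{proof} For $q\ge2$, we have $\partial_qN=7\,p+4\,q-12>0$. Hence $N(p,q)\ge N(p,2)=2\,(p-1)\,(p+2)$ and $\chi(0)>0$. By Lemma~\ref{Lem:Chicone} or Corollary~\ref{Cor:J}, we know that $J'>0$, and thus $I'>0$. Since $\kappa<0$ and $\theta\le1$, Inequality~\eqref{Sprime} gives $S'\le0$. Therefore $\ell>0$ by~\eqref{L}.
\end{proof}

\subsection{The case $q<2$}

Now $\theta>1$, and the last term of $\ell$ is negative at $s=0$. As $\ell(0)$ vanishes when $D=0$, our estimates have to be equalities at $s=0$.

\begin{lemma}\label{Lem:Case3} If $1<p<q<2$ and $D(p,q)\ge0$, then $\ell(s)>\ell(0)\ge0$ for all $s\in(0,1)$.\end{lemma}
\begin{proof} By~\eqref{Slope}, $\ell(0)\ge0$. Since $\kappa\,(\theta-1)<0$, this forces $\chi(0)>0$. As $q<2<2\,p$, Corollary~\ref{Cor:J} applies. We claim that each of the three terms of $\ell$ is bounded from below by its value at $s=0$.

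\smallskip\noindent$\bullet$ The polynomial $N(p,q)-2\,p\,q$ is convex in each variable. Its values at the vertices of $[1,2]^2$ are $-3$, $-4$, $-4$ and $0$, so it is nonpositive on this square. Thus $\chi(0)\le1/12$ and $j=\chi(0)/(1+\kappa)<1/6$. Corollary~\ref{Cor:J} gives
\[
J'>j+j\,(J-1)=j\,J\quad\mbox{on}\quad(0,1)\,.
\]

\noindent$\bullet$ Using this bound and Chebyshev's inequality for the weight $\xi^\kappa$, we get
\[
I'(s)=(1+\kappa)\int_0^1\xi^{1+\kappa}\,J'(s\,\xi)\,d\xi\ge j\,(1+\kappa)\int_0^1\xi^{1+\kappa}\,J(s\,\xi)\,d\xi\ge\frac{1+\kappa}{2+\kappa}\,j\,I(s)\,.
\]

\noindent$\bullet$ We have $\theta\,\kappa=c-\theta<1-\theta$ and $S\ge1-s+s\,R\ge R$. By~\eqref{Sprime},
\[
S'\le(\theta-1)\,R\le(\theta-1)\,S\,.
\]

Since $-1<\kappa<0$, the claim follows from~\eqref{L}, with a strict inequality for the first term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:2}] The two limits are given by Lemma~\ref{Lem:Asymp}. If $D\ge0$, then $L'>0$ by Lemmas~\ref{Lem:Case1},~\ref{Lem:Case2} and~\ref{Lem:Case3}. If $D<0$, then $\ell<0$ near $s=0$ by~\eqref{Slope}, while $L\to+\infty$ as $E\to(E_*)_-$.
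\end{proof}

\appendix
\section{The variational problem}\label{App:Var}

Let $f_E(x):=w_E\big(T(E)\,x/(2\pi)\big)$. The following correspondence is essentially the reparametrization of~\cite[Section~4]{DGM20}.

\begin{lemma}\label{Lem:Corr} Up to translations and multiplication by positive constants, the non-constant nonnegative solutions of~\eqref{EL} are the functions $x\mapsto f_E(n\,x)$, where $n\ge1$ is an integer, $E\in(0,E_*)$ and $n\,L(E)=2\pi\sqrt\lambda$.\end{lemma}
\begin{proof} Let $f$ be such a solution. Both $f$ and $\phi_p(f')$ are of class $C^1$. Define $\gamma>0$ by
\begin{equation}\label{Gamma}
\gamma^p=\lambda\,\big(\|f'\|_p/\|f\|_p\big)^{p-2}\,.
\end{equation}
For a suitable $K>0$, we have $f(x)=K\,w(\gamma\,x)$, where $w$ solves~\eqref{ODE}. At a minimum point of $w$, we have $w'=0$ and $(\phi_p(w'))'\ge0$. Hence $\min w\le1$ and $E=\Pot(\min w)\in[0,E_*]$. If $E=0$, then $w\equiv1$. If $E=E_*$, then $\min w=0$ and $(p-1)\,|w'|^p\le w^p$, so that $w\equiv0$ by Gr\"onwall's lemma. Thus $0<E<E_*$, $w$ is a translate of $w_E$, and $2\pi\gamma=n\,T(E)$ for some integer $n\ge1$.

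Since $\|f'\|_p/\|f\|_p=\gamma\,\rho^{1/p}$, Condition~\eqref{Gamma} is equivalent to $\gamma^2=\lambda\,\rho^{2\kappa}$, that is, to $n\,L(E)=2\pi\sqrt\lambda$. Conversely, under this condition $f_E(n\,x)$ solves~\eqref{EL} with some constant in place of $\mathcal Q_\lambda[f]$. Testing the equation with $f$ shows that this constant is $\mathcal Q_\lambda[f]$.
\end{proof}

We also need to identify $\Lambda_p$ with the Poincar\'e--Wirtinger constant denoted by $\lambda_1^\star$ in~\cite{DGM20}. The computation is classical.

\begin{lemma}\label{Lem:PW} The minimum of $\|v'\|_p^2/\|v\|_2^2$ over the nonzero functions $v\in\mathrm W^{1,p}(\Sone)$ with zero mean is $\Lambda_p$.\end{lemma}
\begin{proof} A minimizer $v$ exists by compactness. It solves $(\phi_p(v'))'+\alpha\,v=0$ for some $\alpha>0$, because an integration on $\Sone$ shows that the multiplier of the mean constraint vanishes. For suitable $K$, $\gamma>0$, we can write $v(x)=K\,\mathsf v(\gamma\,x)$ with
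\[
\big(\phi_p(\mathsf v')\big)'+\mathsf v=0\quad\mbox{and}\quad\nu\,|\mathsf v'|^p+\tfrac12\,\mathsf v^2=1\,.
\]
The minimal period of $\mathsf v$ is $\tau_p$, so $2\pi\gamma=n\,\tau_p$ for some integer $n\ge1$. By the first equation, $\mathsf v$ has zero mean, and $|\mathsf v'|^p$ and $\mathsf v^2$ have the same mean. By the second one, this mean is $1/(1+\kappa)$. According to~\eqref{Lambda}, the quotient is $n^2\Lambda_p$, and the choice $n=1$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:3}] Inequality~\eqref{Interp} means that $\mu(\lambda_*)=\lambda_*$. The infimum in~\eqref{Min} is achieved by compactness, and if $f$ is a minimizer, so is $|f|$.

Assume that $D\ge0$. By Theorem~\ref{Thm:2}, $L$ is a bijection from $(0,E_*)$ onto $(2\pi\sqrt{\lambda_*},\infty)$. Lemma~\ref{Lem:Corr} then gives~(iii), and~(i) follows. If $v$ is a minimizer in Lemma~\ref{Lem:PW}, we have, as in~\cite{DGM20},
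\[
\mathcal Q_\lambda[1+\varepsilon\,v]=\lambda+\varepsilon^2\,\big(\Lambda_p-(q-p)\,\lambda\big)\,\|v\|_2^2+o(\varepsilon^2)\quad\mbox{as}\quad\varepsilon\to0\,.
\]
Hence $\mu(\lambda)<\lambda$ if $\lambda>\lambda_*$, which proves the optimality of the constant. For such a $\lambda$, any minimizer is a multiple of a translate of some $f_E(n\,x)$. If $n\ge2$, then $f_E$ has the same $\mathrm L^p$ and $\mathrm L^q$ norms as $f_E(n\,x)$ and a derivative of smaller norm, a contradiction. So $n=1$ and $E=L^{-1}(2\pi\sqrt\lambda)$, which proves~(ii).

Assume now that $D<0$. Let $\lambda_E:=\big(L(E)/(2\pi)\big)^2$ and
\[
\mathsf e:=\frac{\|f_E'\|_p^2}{\|f_E\|_q^2}=\frac{T^{2c}\,A^{2/p}}{4\pi^2\,Q^{2/q}}\,,\quad\mathsf n:=\frac{\|f_E\|_p^2}{\|f_E\|_q^2}=\frac{P^{2/p}}{T^{2E_*}\,Q^{2/q}}\,.
\]
Notice that $\mathsf e=\lambda_E\,\mathsf n\,A/P$. We differentiate with respect to $E$ and use $Q=A+P$ to get
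\[
A\,\frac{\mathsf e'}{2\,\mathsf e}+P\,\frac{\mathsf n'}{2\,\mathsf n}=(c\,A-E_*\,P)\,\frac{T'}T+E_*\,Q'\,.
\]
By~\eqref{PQ} and $A'=T$, the two terms on the right are $-(E_*-E)\,T'$ and $(E_*-E)\,T'$. Hence $\mathsf e'=-\lambda_E\,\mathsf n'$ and
\[
\frac d{dE}\,\mathcal Q_{\lambda_*}[f_E]=(\lambda_*-\lambda_E)\,\mathsf n'\,.
\]
By~\eqref{Means}, $\mathsf n=S^{2/p}\,(S+A/T)^{-2/q}$ is smooth up to $s=0$, where $\mathsf n=1$ and
\[
\frac{d\mathsf n}{ds}=2\,E_*\,(\theta-1)-\frac{2\,E_*}{q\,(1+\kappa)}=-\,\frac{E_*}{1+\kappa}<0\,.
\]
By Theorem~\ref{Thm:2}, $\lambda_E<\lambda_*$ for small $E>0$. Thus $\mathcal Q_{\lambda_*}[f_E]$ is decreasing for small $E>0$. Its limit as $E\to0_+$ is $\lambda_*$, because $A/P\to0$. We conclude that $\mu(\lambda_*)<\lambda_*$.
\end{proof}

\begin{corollary}\label{Cor:LogSob} If $p\ge14/9$, then any $f\in\mathrm W^{1,p}(\Sone)\setminus\{0\}$ satisfies
\[
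\|f'\|_p^2\ge\frac2p\,\Lambda_p\,\|f\|_p^{2-p}\int_{\Sone}|f|^p\,\log\frac{|f|}{\|f\|_p}\,\frac{dx}{2\pi}\,,
\]
and the constant is optimal.\end{corollary}
\begin{proof} Inequality~\eqref{Interp} holds for all $q>p$, and we let $q\to p$. For $f=1+\varepsilon\,v$ with $v$ as above, both sides are equivalent to $\varepsilon^2\,\Lambda_p\,\|v\|_2^2$ as $\varepsilon\to0$.\end{proof}

\section{A comparison with earlier results}\label{App:Comparison}

Let $2<p<q$ and $0<E_1<E_2<E_*$. According to~\cite[Theorem~1.3]{DGM}, $T(E_2)/T(E_1)>1$. The proof given there amounts to the monotonicity of $J$, that is, to the lower bound $(E_2/E_1)^\kappa$. Theorems~\ref{Thm:1} and~\ref{Thm:2} give
\[
\frac{T(E_2)}{T(E_1)}>\max\left\{\frac{\log(1-E_2/E_*)}{\log(1-E_1/E_*)}\,,\;\frac{\rho(E_2)}{\rho(E_1)}\right\}^\kappa>\Big(\frac{E_2}{E_1}\Big)^\kappa\,.
\]
For neither of the two ratios can the exponent $\kappa$ be increased. Indeed, as $E\to0_+$, $T$ is of order $E^\kappa$ by~\eqref{DefJ}, while $\sigma$ and $\rho$ are of order $E$.

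In the same range,~\cite[Theorem~1.1]{DGM20} gives~\eqref{Interp} with $\Lambda_p$ replaced by $\lambda_1$, the infimum of $\|v'\|_p^2/\|v\|_p^2$ over functions with zero mean. It also shows that the best constant is at most $\lambda_1^\star=\Lambda_p$. We have $\lambda_1<\Lambda_p$, since $\|v\|_p>\|v\|_2$ for the minimizer of Lemma~\ref{Lem:PW}. Theorem~\ref{Thm:3} and Corollary~\ref{Cor:LogSob} close this gap for all $q\ge p$. The range $p-1<q<p$ of~\cite{DGM20} is not considered here.

If $D(p,q)<0$, then $\mu(\lambda_*)<\lambda_*$, so symmetry breaking already occurs for some $\lambda<\lambda_*$. This region of the parameters is contained in $\{1<p<14/9,\ p<q<2\}$. There we do not determine the threshold, nor the number of critical points of $L$.

\end{document}
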